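\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\vps}{\varepsilon}
\newcommand{\vho}{\varrho}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\Fk}{\mathbf{k}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
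\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\nl}[1]{\left\|#1\right\|_{(\lambda)}}

\begin{document}

\title[The Boltzmann piston problem]{A short proof of global well-posedness for a free boundary problem of the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chang, Duan and Liu on a hard-sphere gas between a fixed wall and a free piston: near equilibrium there is a unique global solution, which decays exponentially and obeys a weighted $W^{1,p}$ bound. The proof works with the straight characteristics of the physical domain. Because these lines are ordered in the plane, bounded variation propagates, and because lines of different slopes cross, bounded variation implies the weighted $W^{1,p}$ bound. No stochastic cycles, elliptic problems, trace inequalities or energy estimates for derivatives are needed, and the growth $e^{Ct^p}$ of the derivative improves to $e^{Ct}$. One clause of the original statement, continuity away from the grazing boundary, is false. We give a counterexample and prove continuity away from the characteristics that issue from the grazing boundary.
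\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a rarefied gas in the slab $0<y<\ell(t)=1+x_w(t)$. The wall $y=0$ is fixed, and the wall $y=\ell(t)$ is a piston with displacement $x_w$ and velocity $v_w$. Beyond the piston is a reservoir at the Maxwellian $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. The density $F(t,y,v)\ge0$, $v\in\R^3$, and the piston satisfy
\begin{gather}
\pa_tF+v_1\pa_yF=Q(F,F),\label{BE}\\
\dot x_w=v_w,\qquad \dot v_w=-\kappa x_w-\CM(P_r-P_l),\label{ODE}
\end{gather}
with initial data $[F_0,x_{w0},v_{w0}]$. Here $\kappa\ge0$, $\CM>0$, and $Q=Q_+-Q_-$ is the hard-sphere operator
\[
Q(F,F)(v)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,[F(u')F(v')-F(u)F(v)]\rd\omega\rd u,
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. We number the walls by $i=0,1$ and put
\[
\ell_0=0,\quad \xi_0=-v_1,\quad \mu_0=\mu;\qquad
\ell_1=\ell,\quad \xi_1=v_1-v_w(t),\quad \mu_1=\mu(v_1-v_w(t),v_2,v_3).
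\]
A velocity is outgoing, incoming or grazing at wall $i$ if $\xi_i$ is positive, negative or zero. We write $\xi^\pm=\max\{\pm\xi,0\}$. Both walls reflect diffusely:
\begin{equation}\label{BC}
F(t,\ell_i,v)=\sqrt{2\pi}\,\mu_i(v)\int_{\R^3}\xi_i^+(t,u)F(t,\ell_i,u)\rd u\qquad\text{for }\xi_i(t,v)<0.
\end{equation}
The pressures on the two faces of the piston are
\begin{equation}\label{press}
\begin{aligned}
P_l&=\int_{\R^3}\xi_1^2F(t,\ell,v)\rd v=\int_{\R^3}\big\{(\xi_1^+)^2+\sqrt{\pi/2}\,\xi_1^+\big\}F(t,\ell,v)\rd v,\\
P_r&=\int_{\R^3}\big\{(\xi_1^-)^2+\sqrt{\pi/2}\,\xi_1^-\big\}\mu(v)\rd v,
\end{aligned}
\end{equation}
where the second form of $P_l$ follows from \eqref{BC}.

Chang, Duan and Liu \cite[Theorem 2.1]{CDL} obtained global existence, uniqueness and exponential decay for this problem near $[\mu,0,0]$, together with a weighted $W^{1,p}$ bound. Theirs is the only earlier proof known to us. It rescales the slab to a fixed interval and uses dual elliptic problems in $L^2$ and stochastic cycles in $L^\infty$. It continues with a weighted energy estimate for the derivative, an $L^{1+\de}$ stability estimate, and an iteration in which the wall and the kinetic weight change at every step.

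The other work on which we draw falls into three groups.

\begin{itemize}
\item \emph{Moving walls.} For a body in a collisionless gas, see Caprino, Marchioro and Pulvirenti \cite{CMP} and Chen and Strauss \cite{CS}. Duan and Zhang \cite{DZ} treated the Boltzmann equation with a wall in prescribed periodic motion. In their numerical study, Tsuji and Aoki \cite{TA} described the discontinuities that an accelerating plate sends into the gas.

\item \emph{Decay in a fixed domain.} Deducing $L^\infty$ decay from $L^2$ decay is the method of Guo \cite{Guo}. Our macroscopic estimate is a one-dimensional form of the test function method of Esposito, Guo, Kim and Marra \cite{EGKM}; see also \cite{BCMT}. Z.~Chang and Zhong \cite{CZ} replace stochastic cycles by a strict contraction for the boundary mass fluxes. Lemma \ref{lem-flux} is a version of that principle for a wall that moves in its normal direction.

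\item \emph{Regularity.} The kinetic weight comes from Guo, Kim, Tonon and Trescases \cite{GKTT17} and Cao, Kim and Lee \cite{CKL}. In a fixed non-convex domain, discontinuities travel along grazing characteristics (Kim \cite{Kim}), while bounded variation persists \cite{GKTT16}. The crossing of characteristics in one dimension is a classical source of estimates, as in Bony's functional \cite{Bony} and the interaction potentials surveyed in \cite{Ha}.
\end{itemize}

Our aim is a simpler proof of the theorem of \cite{CDL}. We keep two observations of that paper: the work done on the piston cancels between the energies of the gas and of the piston, and conservation of mass restores the displacement even when $\kappa=0$. We use none of its results. The main new step is the passage from bounded variation to the weighted $W^{1,p}$ bound. Besides elementary real analysis, we quote only the classical properties of the linearized collision operator and the chain rule in $BV$, both stated in the Appendix.

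The paper is arranged as follows. Section \ref{sec-main} states the results and compares them with \cite{CDL}. Sections \ref{sec-bd}--\ref{sec-inf} prove the \emph{a priori} decay estimate. Section \ref{sec-wall} solves the gas problem for a prescribed wall, Section \ref{sec-reg} proves the regularity of that solution, and Section \ref{sec-sta} shows that it depends on the wall in a Lipschitz way. Section \ref{sec-gl} solves Newton's equation and gives the counterexample.

\section{Main results}\label{sec-main}

Write $F=\mu+\sqrt\mu f$ and $\CT=\pa_t+v_1\pa_y$. Then \eqref{BE} and \eqref{BC} become
\begin{equation}\label{PBE}
\CT f+Lf=\Ga(f,f),\qquad f|_{t=0}=f_0,\qquad f(t,\ell_i,v)=M_i\,j_i[f]+r_i\quad\text{for }\xi_i<0.
\end{equation}
Here $\Ga=\Ga_+-\Ga_-$ and $L=\nu-K$, with
\begin{gather*}
\Ga_+(g,h)=\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}\,g(v')h(u')\rd\omega\rd u,\qquad
\Ga_-(g,h)=g(v)\iint|(v-u)\cdot\omega|\sqrt{\mu(u)}\,h(u)\rd\omega\rd u,\\
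\nu h=\Ga_-(h,\sqrt\mu),\qquad Kh=\Ga_+(h,\sqrt\mu)+\Ga_+(\sqrt\mu,h)-\Ga_-(\sqrt\mu,h),\\
j_i[f](t)=\sqrt{2\pi}\int\xi_i^+\sqrt\mu\,f(t,\ell_i,v)\rd v,\qquad M_i=\frac{\mu_i}{\sqrt\mu},\qquad r_i=M_i\,j_i[\sqrt\mu]-\sqrt\mu .
\end{gather*}
Let $\langle v\rangle=\sqrt{1+|v|^2}$ and $w=e^{\zeta|v|^2}$ with $0<\zeta<\frac14$. For $|v_w|\le1$,
\begin{equation}\label{Mr}
M_i+|\pa_{v_w}M_i|+|\pa_{v_w}r_i|\le C/w,\qquad |r_i|\le C|v_w|/w.
\end{equation}
We denote by $\|\cdot\|_p$ the $L^p$ norm in $(y,v)$, or in $y$, at a fixed time. The inner product of $L^2_v$ is $\langle\cdot,\cdot\rangle$, and $\FP$ is the orthogonal projection onto $\ker L$.

Let $\Om_T=\{(t,y):0\le t\le T,\ 0<y<\ell(t)\}$. For a fixed $v$, a \emph{chord} is a maximal segment in $\Om_T$ of a line $y=z+v_1t$, and $z$ is its \emph{label}. For $X=(t,y)\in\overline\Om_T$ put $z=y-v_1t$ and
\[
\tau=\tau(X,v)=\inf\{s\in[0,t]:\ 0<z+v_1r<\ell(r)\text{ for all }r\in(s,t)\}.
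\]
The point $(\tau,z+v_1\tau)$ is the \emph{foot} of $(X,v)$. It is a \emph{wall foot} if $t>0$ and it lies on a wall, and an \emph{initial foot} otherwise. An equation $(\CT+\sigma)f=S$ with given initial and incoming values is solved by
\begin{equation}\label{Duh}
f(X,v)=e^{-\int_\tau^t\sigma}f_{\rm in}+\int_\tau^te^{-\int_s^t\sigma}S(s,z+v_1s,v)\rd s.
\end{equation}
Here $\sigma$ is integrated along the chord, and $f_{\rm in}$ is the incoming value at a wall foot and the initial value at an initial foot.

By a \emph{solution} we mean that, on bounded time intervals, $\ell>0$, $v_w$ is Lipschitz, $wf$ is bounded, $f$ is Lipschitz along almost every chord, and \eqref{ODE}, \eqref{PBE} hold almost everywhere. Traces are limits along chords. A solution is \emph{pointwise} if \eqref{PBE} holds in the form \eqref{Duh} at every point. For such solutions $\|\cdot\|_\infty$ is the true supremum, walls included.

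The grazing set and the singular set are
\[
\ga_0=\{(t,\ell_i(t),v):\xi_i=0,\ i=0,1\},\qquad
\CS=\ga_0\cup\{(X,v):(\tau,z+v_1\tau,v)\in\ga_0\}.
\]
The set $\CS$ has measure zero and lies in $\{|v_1|\le\sup|v_w|\}$.

We use the kinetic weight of \cite{CDL,CKL}. Fix $0<\vps\le1$ and a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. The weight involves the piston at times in $[-\vps,0)$, which \cite{CDL} leaves unspecified; we continue it there with constant velocity $v_{w0}$. Let $t-t_{\mathbf b}$ be the last time before $t$ at which the line through $(X,v)$ meets a wall, say wall $i$. Then
\[
\al=\chi_*\,|\xi_i(t-t_{\mathbf b},v)|+1-\chi_*,\qquad \chi_*=\chi\Big(\frac{t-t_{\mathbf b}+\vps}{\vps}\Big),\qquad W_c=e^{\zeta'|v|^2}\al^\vho,
\]
with $\al=1$ if no wall is met after time $-\vps$. Thus $\al$ is constant on chords, $\al\le C\langle v_1\rangle$, and $\al=|\xi_i(\tau,v)|$ when the foot is on wall $i$.

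\begin{theorem}\label{thm}
Let $0<\zeta'<\zeta<\frac14$, $2<p<\infty$, $1-\frac2p<\vho<1-\frac1p$, $\CM>0$ and $\kappa\ge0$. There are $\vps_0,\la,C>0$ with the following property. If $F_0=\mu+\sqrt\mu f_0\ge0$ and
\begin{equation}\label{data}
\|wf_0\|_\infty+|x_{w0}|+|v_{w0}|\le\vps_0,\qquad \|W_c\pa_yf_0\|_p<\infty,\qquad
\int_0^{\ell(0)}\!\!\int_{\R^3}\sqrt\mu f_0\rd v\rd y=-x_{w0},
\end{equation}
then \eqref{BE}--\eqref{press} has a unique global solution. It satisfies $F\ge0$ and, for all $t\ge0$,
\begin{gather}
\|wf(t)\|_\infty+|x_w(t)|+|v_w(t)|\le Ce^{-\la t}\big\{\|wf_0\|_\infty+|x_{w0}|+|v_{w0}|\big\},\label{decay}\\
\|W_c\pa_yf(t)\|_p\le Ce^{Ct}\big\{1+\|W_c\pa_yf_0\|_p\big\}.\label{W1p}
\end{gather}
If, in addition, $f_0$ is continuous except on $\ga_0$ and $F_0$ satisfies \eqref{BC} at $t=0$, then $f$ is continuous at every point outside $\CS$, up to the walls and the initial time.
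\end{theorem}

\begin{proposition}\label{prop-cex}
There are arbitrarily small smooth data satisfying all the hypotheses of Theorem \ref{thm}, including \eqref{BC} at $t=0$, for which $f$ is discontinuous at a point with $0<y<\ell(t)$. No change of $f$ on a null set removes the discontinuity.
\end{proposition}

\begin{remark}\label{rem-comp}
The paper \cite{CDL} uses the variable $x_1=y/\ell(t)$. The norms in the two variables are equivalent, and \eqref{data} is its hypothesis. Theorem \ref{thm} therefore contains the existence, uniqueness, positivity, decay and derivative assertions of \cite[Theorem 2.1]{CDL}, with $e^{Ct}$ in place of $e^{Ct^p}$. Uniqueness requires neither smallness nor differentiability of the competing solution. The last assertion of that theorem is continuity outside $\ga_0$. We do not prove it, because it is false by Proposition \ref{prop-cex}. We prove it with $\CS$ in place of $\ga_0$.
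\end{remark}

\begin{remark}
The solution can jump across chords that start from a grazing point or, for incompatible data, from a corner $(0,\ell_i(0))$. For almost every $v$ we show that $f(t,\cdot,v)$ has bounded variation and lies in $W^{1,p}_{\rm loc}$ outside the closed null set cut out by these chords. The derivative in \eqref{W1p} is this almost everywhere defined function. The weight vanishes on the grazing chords. So for continuous compatible data, $W_c\pa_yf$ is also the product of $W_c$ with the full distributional derivative.
\end{remark}

\subsection{Key points and strategies}\

\smallskip
\noindent$\bullet$ \emph{The wall Maxwellian.} At each wall we subtract the Maxwellian that the wall emits. The energy flux is then the work of the pressure plus a square, up to cubic terms, and no numerical constants have to be compared.

\smallskip
\noindent$\bullet$ \emph{Primitives of the conserved quantities.} In one dimension the conservation laws give the time derivatives of these primitives explicitly. One computation controls momentum and temperature. A second controls density and displacement together.

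\smallskip
\noindent$\bullet$ \emph{Damping across the slab.} Since $\nu\ge\nu_0\langle v\rangle$, a particle that crosses the slab is damped by a fixed factor, whatever its speed. Particles that return to the piston carry little flux. This one fact closes the $L^\infty$ estimate and makes the iteration for a prescribed wall a contraction.

\smallskip
\noindent$\bullet$ \emph{Order and crossing of chords.} The feet of parallel chords are ordered, so $f(\cdot,v)$ has bounded variation on every segment. The collision term in a difference quotient is then bounded in $L^1$, and in $L^\infty$ up to a factor $|u_1-v_1|^{-1}$. Interpolation leaves the integrable factor $|u_1-v_1|^{-1+1/p}$. Hence the kinetic weight never has to be carried through the collision operator.

\smallskip
Below, $\de>0$ is a small constant and $\vps_0\ll\de$. Constants $c,C$ do not depend on $\de$ or $T$ unless this is indicated. Since $\al(0,\cdot,v)$ is bounded below for almost every $v$, we have $f_0(\cdot,v)\in W^{1,p}$ for almost every $v$. We fix a Borel representative of $f_0$ that is continuous in $y$ for those $v$ and satisfies $F_0\ge0$ and $|wf_0|\le\|wf_0\|_\infty$ everywhere.

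\section{Boundary interaction between the gas and the piston}\label{sec-bd}

In Sections \ref{sec-bd}--\ref{sec-inf}, $[f,x_w,v_w]$ is a pointwise solution on $[0,T]$ with data \eqref{data}, and
\begin{equation}\label{apriori}
N(t):=\|wf(t)\|_\infty+|x_w(t)|+|v_w(t)|\le\de\qquad(0\le t\le T).
\end{equation}
At wall $i$ define $\rho_i(t)=O(N)$ and $Z_i(t,v)=O(N/w)$ by
\[
1+\rho_i=j_i[\sqrt\mu+f],\qquad F(t,\ell_i,v)=(1+\rho_i)\mu_i+\sqrt\mu\,Z_i .
\]
By \eqref{BC}, $Z_i=0$ for incoming velocities and $\int\xi_iF\rd v=0$. Since $\int\xi_i\mu_i\rd v=0$, this and a Taylor expansion of $\mu_i$ give
\begin{equation}\label{split}
\int\xi_i\sqrt\mu\,Z_i\rd v=0,\qquad f(t,\ell_i,v)=(\rho_i+\dot\ell_i\,\xi_i)\sqrt\mu+Z_i+O(N^2/w).
\end{equation}
Set
\[
\CE_0=\|f\|_2^2+\frac{v_w^2+\kappa x_w^2}{\CM},\qquad
\CD^2=\|(\FI-\FP)f\|_2^2+\sum_i\int\xi_i^+Z_i^2\rd v+v_w^2 .
\]

\begin{proposition}\label{prop-en}
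Under \eqref{apriori}, $\ddt\CE_0+c\,\CD^2\le CN^3$.
\end{proposition}

\begin{proof}
By \eqref{split}, $\int\xi_0f^2\rd v=\int\xi_0^+Z_0^2\rd v$ at the fixed wall. At the piston, $P_l=1+\rho_1+\int\xi_1^2\sqrt\mu Z_1\rd v$, so \eqref{split} gives
\begin{align*}
\int\xi_1f^2\rd v&=2v_w\rho_1+2v_w\int\xi_1^2\sqrt\mu Z_1\rd v+\int\xi_1^+Z_1^2\rd v+O(N^3)\\
&=2v_w(P_l-1)+\int\xi_1^+Z_1^2\rd v+O(N^3).
\end{align*}
Apply Green's formula \eqref{green} to $f^2$ and add $\ddt(v_w^2+\kappa x_w^2)/\CM=2v_w(P_l-P_r)$. The terms with $P_l$ cancel, leaving
\[
\ddt\CE_0+2\int_0^\ell\langle Lf,f\rangle\rd y+\sum_i\int\xi_i^+Z_i^2\rd v+2v_w(P_r-1)=O(N^3).
\]
By \eqref{press}, $P_r=1+(\sqrt{2/\pi}+\sqrt{\pi/8})\,v_w+O(v_w^2)$. The coercivity \eqref{coer} of $L$ finishes the proof.
\end{proof}

\section{Macroscopic estimates and decay in $L^2$}\label{sec-mac}

An orthonormal basis of $\ker L$ is $e_0=\sqrt\mu$, $e_k=v_k\sqrt\mu$ for $k=1,2,3$, and $e_4=(|v|^2-3)\sqrt\mu/\sqrt6$. The moments $a_k=\langle f,e_k\rangle$ and $J_k=\langle v_1f,e_k\rangle$ satisfy $\pa_ta_k+\pa_yJ_k=0$. No mass crosses the walls, so \eqref{green} and \eqref{data} give $\int_0^\ell(1+a_0)\rd y=1$. That is,
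\begin{equation}\label{mass}
\int_0^\ell a_0\rd y=-x_w,\qquad\text{and hence}\qquad x_w^2\le2\|a_0\|_2^2 .
\end{equation}

\begin{lemma}\label{lem-mac}
There is a Lipschitz function $G(t)$ with $|G|\le C\CE_0$ and $\ddt G\ge c\,\CE_0-C\CD^2-CN^3$.
\end{lemma}

\begin{proof}
\noindent\underline{\emph{Step 1. Momentum and temperature.}} The functions
\[
\psi_1=\tfrac12(v_1^2-v_2^2)\sqrt\mu,\quad \psi_2=v_1v_2\sqrt\mu,\quad \psi_3=v_1v_3\sqrt\mu,\quad \psi_4=\tfrac{\sqrt6}{10}v_1(|v|^2-5)\sqrt\mu
\]
satisfy $\FP\psi_k=0$ and $\FP(v_1\psi_k)=e_k$. For $1\le k\le4$, let $\CA_k(t,\cdot)$ be the primitive of $a_k(t,\cdot)$ with mean zero on $(0,\frac12)$. Then $\pa_t\CA_k=-J_k+2\int_0^{1/2}J_k\rd y$. So $\CA_k$ is Lipschitz and $\|\CA_k\|_\infty+\|\pa_t\CA_k\|_2\le C\|f\|_2$. Green's formula for $\CA_k\psi_kf$ reads
\begin{align*}
\ddt\int_0^\ell\CA_k\langle f,\psi_k\rangle\rd y
={}&\int_0^\ell\Big\{a_k\langle f,v_1\psi_k\rangle+\pa_t\CA_k\langle f,\psi_k\rangle+\CA_k\langle\Ga(f,f)-Lf,\psi_k\rangle\Big\}\rd y\\
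&-\sum_i\CA_k(t,\ell_i)\int\xi_i\psi_kf(t,\ell_i,v)\rd v .
\end{align*}
The functions $\langle f,v_1\psi_k\rangle-a_k$, $\langle f,\psi_k\rangle$ and $\langle Lf,\psi_k\rangle$ involve only $(\FI-\FP)f$, so they are $O(\CD)$ in $L^2_y$. Since $\int\xi_i\psi_k\sqrt\mu\rd v=0$, the wall integrals are $O(\CD+N^2)$ by \eqref{split}. Therefore
\begin{equation}\label{mac1}
\ddt\int_0^\ell\CA_k\langle f,\psi_k\rangle\rd y\ge\|a_k\|_2^2-C\CD\|f\|_2-CN^3,\qquad 1\le k\le4.
\end{equation}

\noindent\underline{\emph{Step 2. Density and displacement.}} Let $\CA_0=\int_0^ya_0\rd y'$. The mass flux vanishes at $y=0$, so $\pa_t\CA_0=-a_1$. Also $\CA_0(t,\ell)=-x_w$ by \eqref{mass}, and $\int\xi_1e_1f(t,\ell,v)\rd v=P_l-1$. Green's formula for $\CA_0e_1f$ and \eqref{ODE} give the exact identity
\begin{equation}\label{mac2}
\ddt\Big\{\int_0^\ell\CA_0a_1\rd y-\frac{x_wv_w}{\CM}\Big\}
=\int_0^\ell a_0J_1\rd y-\|a_1\|_2^2+\frac{\kappa x_w^2-v_w^2}{\CM}+x_w(P_r-1).
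\end{equation}
Here $J_1=a_0+\sqrt{2/3}\,a_4+\langle(\FI-\FP)f,v_1e_1\rangle$, and $|x_w(P_r-1)|\le C\|a_0\|_2\CD$. So the right side of \eqref{mac2} is at least $\frac12\|a_0\|_2^2-C(\|a_1\|_2^2+\|a_4\|_2^2+\CD^2)$.

Add a small multiple of \eqref{mac2} to the four inequalities \eqref{mac1}, and let $G$ be the function differentiated on the left. By \eqref{mass}, $|G|\le C\CE_0$ and $\CE_0\le C\sum_{k=0}^4\|a_k\|_2^2+C\CD^2$. Young's inequality for $\CD\|f\|_2$ completes the proof.
\end{proof}

For $\la\in\R$ we write $\nl{h}=\sup e^{\la t}|h|$. The supremum is over $t\in[0,T]$ and all other arguments of $h$, including the index $i$.

\begin{proposition}\label{prop-L2}
There is $\la\in(0,\nu_0/4]$ such that \eqref{apriori} implies
\[
\nl{\,\|f\|_2+|x_w|+|v_w|\,}\le CN(0)+C\sqrt\de\,\nl{N}.
\]
\end{proposition}

\begin{proof}
For a small fixed $\beta>0$, the function $\CE=\CE_0-\beta G$ is comparable to $\|f\|_2^2+x_w^2+v_w^2$, by \eqref{mass}. Proposition \ref{prop-en} and Lemma \ref{lem-mac} give, for a small $\la$,
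$\ddt\CE+3\la\CE\le CN^3\le C\de e^{-2\la t}\nl{N}^2$. Now integrate.
\end{proof}

\section{The $L^\infty$ estimate}\label{sec-inf}

Call a wall $\ell=1+x_w$ \emph{admissible} if $v_w=\dot x_w$ is Lipschitz and $|x_w|,|v_w|\le\de$ on $[0,T]$.

\begin{lemma}\label{lem-flux}
There is $\theta<1$ such that the following holds for small $\de$, every admissible wall, every $\la\le\nu_0/4$ and every $\sigma\ge\nu/2$. Given bounded $\phi_0(t),\phi_1(t)$, let $f^b=e^{-\int_\tau^t\sigma}M_k(\tau,v)\phi_k(\tau)$ if the foot is on wall $k$, and $f^b=0$ if it is initial. Then
\[
\nl{wf^b}\le C\nl{\phi},\qquad \nl{j[|f^b|]}\le\theta\nl{\phi}.
\]
\end{lemma}

\begin{proof}
We have $e^{\la t}|f^b|\le e^{-\nu(t-\tau)/4}M_k\nl{\phi}$, which gives the first bound. If a chord joins a wall to itself, then $v_1$ is a mean velocity of that wall, so $|v_1|\le\de$. If it joins the two walls, then $\nu(t-\tau)\ge\nu_0|v_1|(t-\tau)\ge\nu_0/2$. Since $\sqrt\mu M_k\le e^{\de|v_1|}\mu$,
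\[
e^{\la t}j_i[|f^b|]\le\nl{\phi}\,\sqrt{2\pi}\int(v_1^++\de)\,e^{\de|v_1|}\mu\,\big\{e^{-\nu_0/8}+\mathbf 1_{|v_1|\le\de}\big\}\rd v .
\]
The factor multiplying $\nl{\phi}$ tends to $e^{-\nu_0/8}<1$ as $\de\to0$.
\end{proof}

\begin{proposition}\label{prop-inf}
If $\de$ is small, then \eqref{apriori} implies $N(t)\le C_*e^{-\la t}N(0)$ on $[0,T]$, with $\la$ as in Proposition \ref{prop-L2}.
\end{proposition}

\begin{proof}
Let $Y=N(0)+\sqrt\de\nl{N}$. Use \eqref{Duh} with $\sigma=\nu$ to write $f=f^b+f^K+f^r$. Here $f^b$ is the function of Lemma \ref{lem-flux} with $\phi_i=j_i[f]$,
\[
f^K=\int_\tau^te^{-\nu(t-s)}(Kf)(s,y-v_1(t-s),v)\rd s,
\]
and $f^r$ collects the contributions of $f_0$, $r_i$ and $\Ga(f,f)$. By \eqref{Mr}, \eqref{Kinf} and Proposition \ref{prop-L2}, $\nl{wf^r}\le CY$.

Extend $f$ by zero outside the slab. By Minkowski's inequality and \eqref{K2}, for every $y\in[0,\ell(t)]$,
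\begin{align*}
\|f^K(t,y,\cdot)\|_{L^2_v}&\le C\int_0^te^{-\nu_0(t-s)}\Big(\int_\R\|f(s,y-v_1(t-s),\cdot)\|_{L^2(\R^3)}^2\rd v_1\Big)^{1/2}\rd s\\
&=C\int_0^t\frac{e^{-\nu_0(t-s)}}{\sqrt{t-s}}\|f(s)\|_2\rd s\le Ce^{-\la t}Y.
\end{align*}
Applying $j_i$ to the decomposition gives $\nl{j[f]}\le\theta\nl{j[f]}+CY$. Hence $\nl{wf^b}\le CY$, and $\|f(t,y,\cdot)\|_{L^2_v}\le Ce^{-\la t}Y$ at every point.

Use \eqref{Kinf} for large $|v|$, where $\nu$ is large, and \eqref{K2} for the remaining $v$. This gives
\[
|wKf(s,y,v)|\le\tfrac14\nu\|wf(s)\|_\infty+C\|f(s,y,\cdot)\|_{L^2_v}.
\]
Since $\nu/(\nu-\la)\le2$, we get $\nl{wf^K}\le\frac12\nl{N}+CY$. Altogether, $\nl{N}\le\frac12\nl{N}+CN(0)+C\sqrt\de\nl{N}$, and the claim follows for small $\de$.
\end{proof}

\section{The problem with a prescribed wall}\label{sec-wall}

Fix an admissible wall on $[0,T]$ with $\ell(0)=1+x_{w0}$, and suppose $\vps_0\le\de$. Let $\CB$ be the set of Borel functions $g$ on $\overline\Om_T\times\R^3$ with $|wg|\le\de$ and $\mu+\sqrt\mu g\ge0$. Put $\nu[g]=\nu+\Ga_-(1,g)$, so that $\nu[g]\ge\nu/2$ on $\CB$. For $g\in\CB$, define $f=\Psi g$ by \eqref{Duh} as the solution of
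\begin{equation}\label{iter}
(\CT+\nu[g])f=Kg+\Ga_+(g,g),\qquad f|_{t=0}=f_0,\qquad f_{\rm in}=M_i\,j_i[g]+r_i\ \text{ on wall }i.
\end{equation}
The function $F=\mu+\sqrt\mu f$ has non-negative data and satisfies $(\CT+\nu[g])F=Q_+(\mu+\sqrt\mu g,\mu+\sqrt\mu g)$. Thus $F\ge0$. By \eqref{Mr} and \eqref{Kinf}, for small $\de$,
\begin{equation}\label{m}
|wf|\le C\de\le1,\qquad |f|+|\CT f|\le m(v):=\langle v\rangle/w .
\end{equation}
Let $\Phi g$ be $\Psi g$ truncated to the interval $[-\de/w,\de/w]$. Then $\Phi$ maps $\CB$ to itself. Truncation does not increase differences at a fixed $v$.

Suppose $(f,g)$ and $(\tilde f,\tilde g)$ both satisfy the first equation in \eqref{iter}, and $|g|,|\tilde g|,|\tilde f|\le b/w$. Then $(\CT+\nu[g])(f-\tilde f)=S$, where
\[
S=K(g-\tilde g)+\Ga_+(g-\tilde g,g)+\Ga_+(\tilde g,g-\tilde g)-\Ga_-(\tilde f,g-\tilde g).
\]
With the positive operator $\CK_\zeta$ of Lemma \ref{lem-K},
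\begin{equation}\label{diff}
|wS|\le C(1+b\nu)\|w(g-\tilde g)(t)\|_\infty,\qquad |S|\le(1+b)\,\CK_\zeta|g-\tilde g|.
\end{equation}

\begin{proposition}\label{prop-wall}
For small $\de$, the map $\Phi$ has a unique fixed point $g_\ell\in\CB$, and $w\Phi^ng\to wg_\ell$ uniformly for every $g\in\CB$. The function $f_\ell=\Psi g_\ell$ has the following properties.

{\rm(i)} Its restriction to $[0,t]$ depends only on $\ell|_{[0,t]}$. If $|wf_\ell|\le\de$ on $[0,t]$, it is a pointwise solution of \eqref{PBE} there, with $F\ge0$.

{\rm(ii)} $\|wf_\ell(t)\|_\infty\le C\|wf_\ell(t_0)\|_\infty+C\sup_{[t_0,t]}|v_w|$ for $t_0\le t\le t_0+\de$.

{\rm(iii)} If $f_0$ is continuous except on $\ga_0$ and $F_0$ satisfies \eqref{BC}, then $f_\ell$ is continuous at every point outside $\CS$. Moreover, $\nu[g_\ell]$ and $Kg_\ell+\Ga_+(g_\ell,g_\ell)$ are continuous everywhere.
\end{proposition}

\begin{proof}
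In this proof take $\la=-1/\de$. For $g,\tilde g\in\CB$ let $a=\nl{w(g-\tilde g)}$ and $J=\nl{j[|g-\tilde g|]}\le Ca$. Let $a',J'$ be the same quantities for $\Psi g-\Psi\tilde g$. By \eqref{diff}, the source term in \eqref{Duh} contributes at most $C(1+\de\nu)(\nu/2+1/\de)^{-1}a\le C\de a$ to $a'$. Lemma \ref{lem-flux} bounds the boundary term, so
\[
a'\le CJ+C\de a,\qquad J'\le\theta J+C\de a .
\]
Fix $\beta>0$ with $C\beta\le(1-\theta)/2$. For small $\de$, $J'+\beta a'\le\frac{1+\theta}2(J+\beta a)$. Hence $\Phi$ is a contraction for a complete metric on $\CB$, and (i) follows.

For (ii), start \eqref{Duh} at time $t_0$ and make the same estimate on $[t_0,t]$ for $f_\ell$ itself, using $|g_\ell|\le|f_\ell|$ and the weight $e^{\la(s-t_0)}\ge e^{-1}$. The only new terms come from $f_\ell(t_0)$ and $r_i$, and they give the right side of (ii).

For (iii), fix $X=(t,y)$. If $(X,v)\in\CS$, then $v_1$ is $0$, or $v_w(t)$, or a critical value of the $C^1$ function $r\mapsto(y-\ell(r))/(t-r)$ on $[0,t)$. By Sard's lemma these $v$ form a null set. Call $g\in\CB$ \emph{good} if $g|_{t=0}=f_0$ and, for every $X$, $g$ is continuous at $(X,u)$ for almost every $u$.

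Let $g$ be good. By dominated convergence, $\nu[g]$, $Kg+\Ga_+(g,g)$ and $j_i[g]$ are continuous. (For fixed $v$, the maps $(u,\omega)\mapsto u',v'$ pull null sets back to null sets, by Lemma \ref{lem-K}.) At a point outside $\CS$ the chord meets the walls transversally, so the foot is continuous there. So is $f_{\rm in}$, because its two definitions agree at the corners by compatibility. By \eqref{Duh}, $\Psi g$ and $\Phi g$ are continuous at every point outside $\CS$, and in particular $\Phi g$ is good. Iterate from the good function $f_0(y\ell(0)/\ell(t),v)$. The uniform limit $g_\ell$ is continuous outside $\CS$, hence good, and (iii) follows.
\end{proof}

\section{$BV$ and weighted $W^{1,p}$ estimates}\label{sec-reg}

In this section the wall is admissible and $|\dot v_w|\le1$. Put
\[
q=\frac p{p-1},\qquad \varpi(v)=e^{\zeta'|v|^2}\langle v_1\rangle^\vho,\qquad D_0=1+\|W_c\pa_yf_0\|_p .
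\]
The hypothesis on $\vho$ says that $\vho q<1$ and $(\vho-1)p+1>-1$.

\begin{proposition}\label{prop-reg}
There are a constant $A$ and a function $V(v)$ with $\|\varpi V\|_{L^p_v}\le CD_0$, both independent of $T$ and of the wall, such that the following holds for $t\le T$. The variation of $f_\ell(\cdot,v)$ on any segment in $\Om_t$ is at most $e^{At}V(v)$, and $\|W_c\pa_yf_\ell(t)\|_p\le CD_0e^{At}$.
\end{proposition}

Let $\CK=2\CK_\zeta$, with kernel $\Fk(v,u)$, and let $\CK^\sharp$ have the kernel $\Fk(v,u)|u_1-v_1|^{-1/q}$. After conjugation by $\varpi$, Lemma \ref{lem-K} bounds both kernels by
$C(1+|u_1-v_1|^{-1/q})|u-v|^{-1}e^{-c|u-v|^2}$. This is an integrable function of $u-v$, so Young's inequality gives
\begin{equation}\label{young}
\|\varpi\CK h\|_{L^p_v}+\|\varpi\CK^\sharp h\|_{L^p_v}\le C\|\varpi h\|_{L^p_v}.
\end{equation}
The hypothesis on $f_0$ enters through the next lemma. Let $V_0(v)=\|\pa_yf_0(\cdot,v)\|_{L^1_y}$, and set $V_0=\infty$ on the null set of $v$ for which $f_0(\cdot,v)$ is not absolutely continuous.

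\begin{lemma}\label{lem-data}
$\displaystyle\|\varpi V_0\|_{L^p_v}+\int\langle v\rangle^2\sqrt\mu\,\|\pa_yf_0(\cdot,v)\|_{L^p_y}\rd v\le CD_0$.
\end{lemma}

\begin{proof}
At $t=0$ we have $\al=1$ unless the backward line meets some wall $i$ within time $\vps$. In that case $|y-\ell_i(0)|\le\vps|\xi_i|$ and $\al\ge\min\{1,|\xi_i|\}$. Since $\vho q<1$, it follows that $\int\al^{-\vho q}\rd y\le C$. For large $|v_1|$ we have $\chi_*\ge\frac12$ and so $\al\ge|v_1|/4$. Hence $\|\al^{-\vho}\|_{L^q_y}\le C\langle v_1\rangle^{-\vho}$, and H\"older's inequality in $y$ bounds the first term. H\"older's inequality in $v$ bounds the second, because $\min\{1,|\xi_0|,|\xi_1|\}^{-\vho q}$ is integrable against a Gaussian.
\end{proof}

\subsection{Comparison of two chords}

Let $g\in\CB$ be such that $j_0[g]$ and $j_1[g]$ are absolutely continuous, and let $f=\Psi g$. Define
\[
\Lambda(t)=1+t+\sum_i\int_0^t|j_i[g]'|\rd s,\qquad
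\Theta(X,v)=\begin{cases}\Lambda(\tau)&\text{if the foot is on the piston},\\ 0&\text{if the foot is initial},\\ -\Lambda(\tau)&\text{if the foot is on the fixed wall}.\end{cases}
\]
Fix $v$. Let $X=(t,y)$ and $X'=(t',y')$ be points of $\Om_T$, or wall points at which $v$ is outgoing. Primes on $z,\tau,\Theta$ refer to $X'$. Set
\begin{equation}\label{I}
I(u)=\int_{(\tau,t)\cap(\tau',t')}|g(s,z+v_1s,u)-g(s,z'+v_1s,u)|\rd s .
\end{equation}

\begin{lemma}\label{lem-two}
There is $C_0\ge1$ such that
\begin{equation}\label{two}
\begin{aligned}
|f(X,v)-f(X',v)|\le{}&C_0m(v)\big\{|t-t'|+|\Theta-\Theta'|\big\}\\
&+\mathbf 1_{\Theta=\Theta'=0}\,|f_0(z,v)-f_0(z',v)|+\int\Fk(v,u)I(u)\rd u .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
If the feet fall under different cases in the definition of $\Theta$, then $|\Theta-\Theta'|\ge1$ and \eqref{m} suffices. Otherwise $|\tau-\tau'|\le|\Theta-\Theta'|$. The two values of $f_{\rm in}$ then differ by $|f_0(z,v)-f_0(z',v)|$ for initial feet, and by at most $Cm|\Theta-\Theta'|$ for wall feet, by \eqref{Mr}. The times at which only one of the two chords is present have total length at most $|\tau-\tau'|+|t-t'|$. There we use $|\CT f|\le m$. On the common time interval we apply \eqref{diff} to $(f,g)$ and its translate by $z'-z$. Since $\nu[g]\ge0$, the modulus of the difference grows there by at most the last term of \eqref{two}.
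\end{proof}

The next lemma contains all the geometry of the moving wall.

\begin{lemma}\label{lem-order}
{\rm(i)} $\Theta(\cdot,v)$ is monotone along every segment in $\Om_T$.

{\rm(ii)} Let $X_t=(t,\ell_i(t))$ and $h>0$, and let $E$ be the set of $v$ that are outgoing at both $X_t$ and $X_{t+h}$. Then
\[
\int_E\langle v\rangle^2\sqrt\mu\,|\Theta(X_{t+h},v)-\Theta(X_t,v)|\rd v\le Ch\,\Lambda(t+h).
\]
\end{lemma}

\begin{proof}
A backward line that meets the piston at a time $r\in[0,t)$ has $y>0$ on $(r,t)$. Its foot is therefore on the piston, at a time $\tau\ge r$. We use this in both parts.

(i) If the segment lies on a chord, $\Theta$ is constant on it. Otherwise take $X,X'$ on the segment with $z<z'$. Suppose the foot of $X$ is on the piston. Then $\tau<t'$; if not, the point of $[X,X']$ at time $\tau$, whose label is at least $z$, would have $y\ge\ell(\tau)$. Since $z'+v_1\tau>\ell(\tau)$, the foot of $X'$ is on the piston and $\tau'>\tau$. In the same way, if the foot of $X'$ is on the fixed wall, the backward line from $X$ meets that wall at a time later than $\tau'$. By what was just proved, the foot of $X$ is not on the piston, so it is this point. In all cases $\Theta\le\Theta'$.

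(ii) For $t,r\in[0,T]$ define
\begin{gather*}
\vartheta_{01}(t,r)=-\operatorname{arccot}\frac{(t-r)^+}{\ell(r)},\qquad
\vartheta_{10}(t,r)=\operatorname{arccot}\frac{(t-r)^+}{\ell(t)},\\
\vartheta_{11}(t,r)=\arctan\int_0^1v_w\big(t-\sigma(t-r)^+\big)\rd\sigma .
\end{gather*}
For $r<t$, $\tan\vartheta_{ik}$ is the slope of the line from $(r,\ell_k(r))$ to $(t,\ell_i(t))$. All three functions are continuous, and Lipschitz in $t$ uniformly in $r$. For a velocity that is outgoing at $X_t$, and $s\in[0,T]$:
\begin{itemize}
\item the foot is on the piston with $\tau\ge s$ if and only if $\arctan v_1\le\max_{r\ge s}\vartheta_{i1}(t,r)$;
\item the foot is on the fixed wall with $\tau\ge s$ if and only if $i=1$, $\arctan v_1>\max_{r\ge0}\vartheta_{11}(t,r)$ and $\arctan v_1\ge\vartheta_{10}(t,s)$.
\end{itemize}
When $t$ increases by $h$, each threshold moves by at most $Ch$. So each of the two events changes only on a set of $v\in E$ whose measure for $\langle v\rangle^2\sqrt\mu\rd v$ is at most $Ch$. Finally, $\Theta$ is the difference of the indicators of the two events, integrated over $s\in[0,t+h]$ against $\Lambda'(s)\rd s$ plus a unit mass at $s=0$. This measure has total mass $\Lambda(t+h)$.
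\end{proof}

\subsection{An invariant set}

Let $A\ge1$ and $B\ge D_0$ be constants to be chosen. By \eqref{young}, for large $A$ the Neumann series defines a function $V\ge m$ with
\begin{equation}\label{V}
V=V_0+7C_0Bm+A^{-1}\CK V,\qquad \|\varpi V\|_{L^p_v}\le CB .
\end{equation}
Until $A$ and $B$ are chosen, $C$ does not depend on them. Let $\CB'$ be the set of $g\in\CB$ such that, for all $v$ and all $t\le T$:
\begin{itemize}
\item[(a)] $g(\cdot,v)$ is Lipschitz in time along each chord, with constant $m(v)$;
\item[(b)] the variation of $g(\cdot,v)$ on each segment in $\Om_t$ is at most $e^{At}V(v)$;
\item[(c)] the $j_i[g]$ are absolutely continuous and $\sum_i\|j_i[g]'\|_{L^p(0,t)}\le Be^{At}$.
\end{itemize}
This set contains $0$ and is closed under uniform convergence. Summing (c) over unit intervals gives $\Lambda(t)\le3Be^{At}$.

Fix $v$ and $t$. Let $\Sigma$ be either $\{t\}\times(0,\ell(t))$ with the measure $\mathrm d\ga=\mathrm dy$, or $\{(r,\ell_i(r)):0<r<t,\ \xi_i(r,v)>0\}$ with $\mathrm d\ga=\xi_i\rd r$. In both cases $\mathrm d\ga=|\mathrm dz|$, and distinct points of $\Sigma$ lie on, or end, distinct chords.

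\begin{lemma}[Crossing estimate]\label{lem-cross}
Let $g\in\CB'$. To each $X$ in a measurable subset of $\Sigma$ assign measurably a point $X'$ as in \eqref{I}, at a time at most $t$, with $|z-z'|\le\eta$. Then
\begin{equation}\label{cross1}
\|I(u)\|_{L^1(\mathrm d\ga)}\le\frac{2\eta}A\,e^{At}V(u),\qquad I(u)\le\frac{C\eta}{|u_1-v_1|}\,e^{At}V(u).
\end{equation}
Consequently,
\begin{equation}\label{cross2}
\Big\|\int\Fk(v,u)I(u)\rd u\Big\|_{L^p(\mathrm d\ga)}\le C\eta\,A^{-1/p}e^{At}\,\CK^\sharp V(v).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$. On the set of $X$ for which $s$ lies in the interval in \eqref{I}, the map $X\mapsto z+v_1s$ is injective and carries $\mathrm d\ga$ to $\mathrm dy$. Hence, by (b) on the segment at time $s$,
\[
\int I(u)\rd\ga\le\int_0^t\!\!\int_0^{\ell(s)}\sup_{|y'-y|\le\eta}|g(s,y',u)-g(s,y,u)|\rd y\rd s\le2\eta V(u)\int_0^te^{As}\rd s,
\]
where $y'\in(0,\ell(s))$. This is the first bound.

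For the second, let $H$ be the time interval in \eqref{I}. Put $\phi(s)=g(s,z+v_1s,u)$ and $d=(z'-z)/(u_1-v_1)$. The parallelogram between the two chords over $H$ lies in $\Om_t$. If $s$ and $s-d$ are in $H$, the points $(s,z'+v_1s)$ and $(s-d,z+v_1(s-d))$ are joined inside it by a segment of slope $u_1$. By (a), the integrand in \eqref{I} is then at most $|d|\,m(u)+|\phi(s)-\phi(s-d)|$. The other $s\in H$ form a set of length at most $|d|$. Therefore
\[
I(u)\le|d|\,\big\{t\,m(u)+\operatorname{Var}_H\phi+2m(u)\big\}\le C|d|\,e^{At}V(u),
\]
by (b) on the chord of slope $v_1$. Finally, \eqref{cross2} follows from $\|I\|_{L^p}\le\|I\|_{L^1}^{1/p}\|I\|_{L^\infty}^{1/q}$ and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-reg}]
We first show that $\Phi\CB'\subset\CB'$. Let $g\in\CB'$ and $f=\Psi g$. Property (a) for $\Phi g$ follows from \eqref{m}.

\smallskip
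\noindent\underline{\emph{Step 1. Variation on segments.}} Sum \eqref{two} over consecutive points of a partition of a segment in $\Om_t$. The time, the label and $\Theta$ are all monotone along the segment. In particular the intervals between consecutive labels do not overlap, so by (b) the terms $I(u)$ add up to at most $V(u)\int_0^te^{As}\rd s$. The variation of $f(\cdot,v)$ is thus at most
\[
C_0m\,\{t+2\Lambda(t)\}+V_0+A^{-1}e^{At}\CK V\le e^{At}V,
\]
by \eqref{V}. So (b) holds for $f$, and hence for $\Phi g$.

\smallskip
\noindent\underline{\emph{Step 2. The wall fluxes.}} Let $j=j_i[\Phi g]$ and $X_r=(r,\ell_i(r))$. Since $|\dot v_w|\le1$,
\[
|j(r+h)-j(r)|\le Ch+C\int_E\xi_i(r,v)\sqrt\mu\,|f(X_{r+h},v)-f(X_r,v)|\rd v,
\]
where $E$ is the set of $v$ that are outgoing at both points. Insert \eqref{two}; here $|z-z'|\le\eta:=2h\langle v\rangle$. By Lemma \ref{lem-order}(ii), the first term of \eqref{two} contributes at most $Ch\Lambda(r+h)$. The contributions of the other two tend to zero with $h$, uniformly in $r$. This follows by dominated convergence from the continuity of $f_0(\cdot,v)$, the pointwise bound in \eqref{cross1} and $I\le2Tm$. So $j$ is continuous.

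Now take the norm in $L^p(0,t-h)$. For any $R(r,v)$, Minkowski's inequality gives
\[
\Big\|\int\xi_i^+\sqrt\mu\,R\rd v\Big\|_{L^p(\mathrm dr)}\le C\int\langle v\rangle\sqrt\mu\,\|R(\cdot,v)\|_{L^p(\mathrm d\ga)}\rd v .
\]
The map $X_r\mapsto z$ is injective on points with an initial foot, so the second term of \eqref{two} has $L^p(\mathrm d\ga)$ norm at most $2\eta\|\pa_yf_0(\cdot,v)\|_{L^p_y}$. The third is bounded by \eqref{cross2}. Also $\|\Lambda\|_{L^p(0,t)}\le3BA^{-1/p}e^{At}$. Divide by $h$ and use Lemma \ref{lem-data}, \eqref{young} and \eqref{V}. We find that $j\in W^{1,p}$ and
\[
\sum_i\|j_i[\Phi g]'\|_{L^p(0,t)}\le C_1\big\{D_0+A^{-1/p}Be^{At}\big\},
\]
with $C_1\ge1$ independent of $A$ and $B$. Choose $B=2C_1D_0$ and $A\ge(2C_1)^p$. Then (c) holds for $\Phi g$.

Thus $\CB'$ is invariant, and so $g_\ell\in\CB'$. Step 1 with $g=g_\ell$ gives the variation bound for $f_\ell$.

\smallskip
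\noindent\underline{\emph{Step 3. The weighted derivative.}} Let $g=g_\ell$ and $f=f_\ell$, and fix $t>0$ and $v$. Let $O$ be the set of $y\in(0,\ell(t))$ whose foot is neither grazing nor a corner. It is open. It has full measure, because grazing labels are critical values of $r\mapsto\ell(r)-v_1r$. On the part of $O$ with feet on wall $i$, the map $y\mapsto\tau$ is injective and $C^1$, with $|\pa_y\tau|=1/|\xi_i(\tau,v)|=1/\al$.

Apply \eqref{two} to $(t,y)$ and $(t,y+h)$, divide by $h$, and use \eqref{cross2} with $\eta=h$. For almost every $v$ the difference quotients are bounded in $L^p_{\rm loc}(O)$, so $f(t,\cdot,v)\in W^{1,p}_{\rm loc}(O)$. By Fatou's lemma,
\[
|\pa_yf|\le\mathbf 1_{\Theta=0}\,|\pa_yf_0(z,v)|+\mathbf 1_{\Theta\ne0}\,C_0m\,\frac{\Lambda'(\tau)}\al+R,\qquad \|R(\cdot,v)\|_{L^p_y}\le Ce^{At}\CK^\sharp V(v).
\]
Multiply by $W_c$ and take the norm in $L^p_{y,v}$. The first term gives at most $D_0$, since $W_c$ is constant on chords. The last gives at most $CD_0e^{At}$, by $W_c\le C\varpi$ and \eqref{young}. In the middle term change variables by $\mathrm dy=\al\rd\tau$. The $p$-th power of its norm is at most
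\[
C\sum_i\int_0^t\Lambda'(r)^p\int_{\R^3}\big(e^{\zeta'|v|^2}m\big)^p\,|\xi_i(r,v)|^{(\vho-1)p+1}\rd v\rd r .
\]
The inner integral is bounded, because $\zeta'<\zeta$ and $(\vho-1)p+1>-1$. By (c), $\|\Lambda'\|_{L^p(0,t)}\le CD_0e^{At}$. This completes the proof.
\end{proof}

\section{$L^1$ stability}\label{sec-sta}

\begin{proposition}\label{prop-sta}
Let $\ell$ be an admissible wall on $[0,T]$ with $|wf_\ell|\le\de$.

{\rm(i)} Let $\tilde\ell$ be another such wall with $\tilde\ell(0)=\ell(0)$, and suppose both wall velocities are $1$-Lipschitz. Put $\eta(t)=\sup_{[0,t]}|v_w-\tilde v_w|$. Then the pressures of $f_\ell$ and $f_{\tilde\ell}$ satisfy
\[
\int_0^t|P_l-\tilde P_l|\rd s\le C_T\int_0^t\eta(s)\rd s\qquad(t\le T),
\]
where $C_T$ depends on $T$ and $D_0$ but not on the walls.

{\rm(ii)} Every solution of \eqref{PBE} with the wall $\ell$ agrees with $f_\ell$ almost everywhere, and so do its traces.
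\end{proposition}

\begin{proof}
(i) Regard $f=f_\ell$ as a function of $x=y/\ell(t)\in(0,1)$, and $\tilde f=f_{\tilde\ell}$ as a function of $x=y/\tilde\ell(t)$. The transport operators become $\pa_t+b\,\pa_x$ and $\pa_t+\tilde b\,\pa_x$, where $b=(v_1-xv_w)/\ell$ and $|b-\tilde b|\le C_T\langle v\rangle\eta$. By Proposition \ref{prop-reg} and the equations, $f$ and $\tilde f$ belong to $BV((0,T)\times(0,1))$ for almost every $v$. Their $BV$ traces are their traces along chords, since both satisfy Green's formula against smooth test functions.

Let $d=f-\tilde f$. Then $(\pa_t+b\,\pa_x+\nu[f])d=S+(\tilde b-b)\pa_x\tilde f$, with $S$ as in \eqref{diff}. The chain rule in $BV$ gives, in the sense of measures,
\begin{equation}\label{kato}
(\pa_t+b\,\pa_x)|d|\le\CK|d|+C_T\,\eta(t)\langle v\rangle|\pa_x\tilde f| .
\end{equation}
Multiply by
\[
\psi=\exp\big\{R\,(2x-1)(v_1-xv_w)/\langle v_1\rangle^2\big\},
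\]
where $R$ is a large constant. This weight is bounded above and below, and $\pa_t\psi+\pa_x(b\psi)$ is bounded. On wall $i$ it equals $\exp\{R\xi_i/\langle v_1\rangle^2\}$. The operator $\CK$ is bounded on $L^1_v$ by Lemma \ref{lem-K}, and $\int\langle v\rangle V\rd v\le CD_0$. Integration therefore gives, for almost every $t$,
\begin{equation}\label{L1}
\|\psi d(t)\|_{L^1_{x,v}}+\sum_i\int_0^t\frac1\ell\int\xi_i\,\psi|d|(s,i,v)\rd v\rd s\le C_{T,R}\int_0^t\big\{\|\psi d\|_{L^1_{x,v}}+\eta\big\}\rd s .
\end{equation}

Let $\xi_i<0$. If $v$ is also incoming for $\tilde\ell$, the boundary conditions and \eqref{Mr} give $|d|\le M_i\,j_i[|d|]+C\eta/w$. If it is not, then $|\xi_i|\le\eta$. Since $\psi\ge1$ for outgoing velocities,
\[
\int\xi_i^-\psi|d|\rd v\le C\eta+C\Big(\int\xi_i^-\,e^{-R|\xi_i|/\langle v_1\rangle^2}\,\frac{\mathrm dv}{w}\Big)\int\xi_i^+\psi|d|\rd v .
\]
Fix $R$ so large that the coefficient of the last integral is at most $\frac12$ for all $|v_w|\le1$. The incoming part of \eqref{L1} is then absorbed by the outgoing part. Gr\"onwall's inequality yields
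\[
\|d(t)\|_{L^1_{x,v}}+\sum_i\int_0^t\!\!\int\xi_i^+|d|(s,i,v)\rd v\rd s\le C_T\int_0^t\eta\rd s .
\]
By \eqref{press}, $|P_l-\tilde P_l|\le C\eta+C\int\xi_1^+|d|(t,1,v)\rd v$. This proves (i).

(ii) Let $\tilde f$ be the other solution. Now $\eta=0$ and $\tilde b=b$. By \eqref{diff}, the inequality \eqref{kato} holds along almost every chord, with $\CK$ multiplied by $1+\sup|w\tilde f|$. So \eqref{L1} follows from \eqref{green} without any $BV$ bound, with a constant that now depends on $\tilde f$ and on the Lipschitz constant of $v_w$. The same absorption gives $d=0$, traces included.
\end{proof}

\section{The global solution and its discontinuities}\label{sec-gl}

\begin{proof}[Proof of Theorem \ref{thm}]
Fix $\de$ small enough for the preceding sections, and then take $\vps_0\ll\de$.

\smallskip
\noindent\underline{\emph{Step 1. Existence.}} Fix $T$. Suppose $[f_\ell,x_w,v_w]$ solves the coupled problem on $[0,t_0]$, where $t_0<T$, with $N\le\de$ and $|\dot v_w|\le1$. This is trivially so for $t_0=0$. By Proposition \ref{prop-inf}, $N\le C_*\vps_0$ on $[0,t_0]$.

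Let $0<h\le\min\{\vps_0,T-t_0\}$, and let $\mathcal U$ be the set of $1$-Lipschitz extensions of $v_w$ to $[0,t_0+h]$. Each of them defines a wall with $|x_w|+|v_w|\le C\vps_0$. By Proposition \ref{prop-wall}(i) and (ii), the corresponding $f_\ell$ has $N\le C\vps_0\le\de$ and solves \eqref{PBE} on $[0,t_0+h]$. Consider the map
\[
v_w\longmapsto v_{w0}-\int_0^t\big\{\kappa x_w+\CM(P_r-P_l)\big\}\rd s .
\]
The integrand is at most $C\vps_0\le1$ in modulus, so the map sends $\mathcal U$ to itself. Elements of $\mathcal U$ agree on $[0,t_0]$. So by Proposition \ref{prop-sta}(i) the map has Lipschitz constant at most $C_Th$ in the uniform norm. For $h\le1/(2C_T)$ it has a unique fixed point, which extends the solution to $[0,t_0+h]$. Since $C_T$ does not depend on $t_0$, we reach $T$ in finitely many steps.

\smallskip
\noindent\underline{\emph{Step 2. Uniqueness.}} Let $[\tilde f,\tilde x_w,\tilde v_w]$ be any solution on $[0,T]$ with the same data, and let $[0,t_0]$ be the largest interval on which $\tilde v_w=v_w$. Suppose $t_0<T$. By continuity, $|\tilde x_w|+|\tilde v_w|\le2C_*\vps_0$ on $[0,t_0+h]$ for small $h$. As in Step 1, $|wf_{\tilde\ell}|\le C\vps_0\le\de$ there, so $\tilde f=f_{\tilde\ell}$ by Proposition \ref{prop-sta}(ii). By \eqref{ODE}, $\tilde v_w$ then belongs to $\mathcal U$ and is a fixed point of the contraction. So $\tilde v_w=v_w$ on $[0,t_0+h]$, a contradiction. Hence the walls agree on $[0,T]$, and $\tilde f=f$ by Proposition \ref{prop-sta}(ii).

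\smallskip
\noindent\underline{\emph{Step 3. The estimates.}} Since $T$ is arbitrary, there is a unique global solution, and $f=f_\ell$. Proposition \ref{prop-inf} gives \eqref{decay}, and Proposition \ref{prop-reg} gives \eqref{W1p}. Non-negativity and continuity outside $\CS$ come from Proposition \ref{prop-wall}(i) and (iii).
\end{proof}

The counterexample follows the mechanism described in \cite{Kim,TA}. When the piston accelerates away from the gas, the tangents to its path lie inside the gas.

\begin{proof}[Proof of Proposition \ref{prop-cex}]
Let $\mathbf e=(0,1,0)$. Choose $\phi\in C_c^\infty(\{v_1>0\})$ with
\[
\langle\phi,\sqrt\mu\rangle=\langle\phi,v_1\sqrt\mu\rangle=0,\qquad \langle\phi,v_1^2\sqrt\mu\rangle=1,\qquad K\phi(\mathbf e)\ne K\phi(-\mathbf e).
\]
This is possible. The three moment conditions are independent and involve only the part of $\phi$ that is even in $v_2$. The last condition involves only the odd part. It can be met because, by \eqref{grad}, the kernel of $K$ at $(\mathbf e,u)$ tends to infinity as $u\to\mathbf e$, while at $(-\mathbf e,u)$ it stays bounded.

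Take $x_{w0}=v_{w0}=0$ and $f_0=\epsilon\,y\,\phi(v)$. For small $\epsilon>0$ all hypotheses of Theorem \ref{thm} hold, including compatibility. By Proposition \ref{prop-wall}(iii), $S=Kf+\Ga_+(f,f)$ is continuous. The numbers
\[
S_\pm=S(0,1,\pm\mathbf e)=\epsilon K\phi(\pm\mathbf e)+O(\epsilon^2)
\]
are different for small $\epsilon$, which we now fix. The pressure $P_l$ is continuous by dominated convergence, and $\dot v_w(0)=\CM\epsilon>0$. So $\ell$ is strictly convex near $t=0$.

For small $s>0$ put $v^\pm=(v_w(s),\pm1,0)$, $t=s+s^2$ and $y_*=\ell(s)+s^2v_w(s)$. The point $(t,y_*)$ is on the tangent to the piston path at time $s$, so $y_*<\ell(t)$. Let
\[
\Delta(y)=f(t,y,v^+)-f(t,y,v^-).
\]
For $y_*<y<\ell(t)$ the foot is on the piston, with $s<\tau<t$. The incoming value is even in $v_2$, so $\Delta(y)=O(s^2)$. For $y_*-s<y<y_*$ the foot is initial, and $f_0(\cdot,v^\pm)=0$ when $s$ is small. Then \eqref{Duh} gives $\Delta(y)=s\,(S_+-S_-+o(1))$ as $s\to0$, uniformly in $y$.

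Hence, for small $s$, $\Delta$ is discontinuous at $y_*$, and $f$ is discontinuous at one of the interior points $(t,y_*,v^\pm)$. The points $(t,y,v^\pm)$ with $y\ne y_*$ used above lie outside $\CS$, so $f$ is continuous at each of them. A continuous function equal to $f$ almost everywhere would therefore agree with $f$ at all of them, which is impossible.
\end{proof}

\section{Appendix}\label{sec-app}

We first state the two quoted results.

\smallskip
\noindent\emph{The linearized operator} \cite[Chapter 3]{Glassey}. There is $\nu_0>0$ with $\nu_0\langle v\rangle\le\nu\le C\langle v\rangle$. The operator $L$ is symmetric in $L^2_v$, its kernel is spanned by $e_0,\dots,e_4$, $\FP\Ga(h,h)=0$, and
\begin{equation}\label{coer}
\langle Lh,h\rangle\ge c\,\|(\FI-\FP)h\|_{L^2_v}^2 .
\end{equation}
The integral kernel of $K$ is
\begin{equation}\label{grad}
\frac{c_2}{|v-u|}\exp\Big\{-\frac{|v-u|^2}8-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}\Big\}-c_1|v-u|\,e^{-(|v|^2+|u|^2)/4},\qquad c_1,c_2>0 .
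\end{equation}

\noindent\emph{Functions of bounded variation} \cite[Sections 3.8 and 3.10]{AFP}. A real function $d\in BV$ of a rectangle has boundary traces, and the Gauss--Green formula holds. The function $|d|$ is in $BV$, and its traces are the moduli of those of $d$. The absolutely continuous part of $D|d|$ is $\operatorname{sgn}(d)\nabla d$. Its singular part is that of $Dd$, multiplied by a scalar Borel function of modulus at most $1$.

\smallskip
The remaining two lemmas are standard, and we include their proofs. For $0<\beta\le\frac14$ let
\[
\CK_\beta h=\Ga_+(h,e^{-\beta|\cdot|^2})+\Ga_+(e^{-\beta|\cdot|^2},h)+\Ga_-(e^{-\beta|\cdot|^2},h).
\]
Then $|Kh|\le\CK_{1/4}|h|\le\CK_\beta|h|$.

\begin{lemma}\label{lem-K}
The operator $\CK_\beta$ has a kernel $\Fk_\beta\ge0$, and for $0\le\beta'<\beta$,
\begin{equation}\label{kernel}
e^{\beta'|v|^2}\,\Fk_\beta(v,u)\,e^{-\beta'|u|^2}\le\frac{C}{|v-u|}\,e^{-c|v-u|^2}.
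\end{equation}
Moreover,
\begin{gather}
|wKh|\le C\|wh\|_{L^\infty_v},\qquad |w\Ga_\pm(g,h)|\le C\nu\,\|wg\|_{L^\infty_v}\|wh\|_{L^\infty_v},\label{Kinf}\\
\sup_v|Kh(v)|+\sup_{v_1}\|Kh(v_1,\cdot)\|_{L^2(\R^2)}\le C\|h\|_{L^2(\R^3)}.\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
For the $\Ga_-$ term, \eqref{kernel} is immediate. For hard spheres $\Ga_+$ is symmetric, since $v'$ and $u'$ are antipodal and uniformly distributed on the sphere with diameter $[v,u]$. So it suffices to treat $\Ga_+(h,e^{-\beta|\cdot|^2})$. Use Carleman's variables $v'=v+\eta$, $u'=v+\eta_\perp$, $u=u'+\eta$, with $\eta_\perp\perp\eta$. Then $|(v-u)\cdot\omega|\rd\omega\rd u=2|\eta|^{-1}\rd\eta_\perp\rd\eta$. Since $|v|^2-|v'|^2\le|u'|^2$,
\[
e^{\beta'(|v|^2-|v'|^2)}\sqrt{\mu(u)}\,e^{-\beta|u'|^2}\le e^{-|u|^2/4-(\beta-\beta')|u'|^2}\le e^{-c|\eta|^2-c|u'|^2}.
\]
Integration over the plane of $\eta_\perp$ gives \eqref{kernel}.

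The first bound in \eqref{Kinf} is the case $\beta=\frac14$, $\beta'=\zeta$. The second follows from $w(v)\le w(v')w(u')$. Finally, the function $|\eta|^{-1}e^{-c|\eta|^2}$ lies in $L^2(\R^3)$, and its integral in $(\eta_2,\eta_3)$ is at most $Ce^{-c\eta_1^2}$. The first fact bounds $|Kh|$. The second, with Young's inequality in $(v_2,v_3)$ and the Cauchy--Schwarz inequality in $u_1$, gives the rest of \eqref{K2}.
\end{proof}

\begin{lemma}[Green's formula]
Let $\phi$ be Lipschitz along almost every chord, with $\langle v\rangle|\phi|+|\CT\phi|$ bounded by an integrable function of $v$. Then, in the time-integrated sense,
\begin{equation}\label{green}
\ddt\int_0^\ell\!\!\int\phi\rd v\rd y+\sum_i\int\xi_i\,\phi(t,\ell_i,v)\rd v=\int_0^\ell\!\!\int\CT\phi\rd v\rd y .
\end{equation}
\end{lemma}

\begin{proof}
Fix $v$. By Sard's lemma, almost every label $z$ is a regular value of both functions $s\mapsto\ell_i(s)-v_1s$. The line with such a label meets the walls transversally, finitely many times. Integrate $\CT\phi$ along each of its chords, and then integrate in $z$ and $v$. On wall $i$ we have $|\mathrm dz|=|\xi_i|\rd s$, and a chord ends there if $\xi_i>0$ and begins there if $\xi_i<0$. This gives \eqref{green}.
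\end{proof}

\end{document}
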